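\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Int}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_3}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\hm}{\mathrm{hom}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hhom}{h_{\mathrm{hom}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Garden of Eden and dense homoclinic classes]{Garden of Eden theorems for expansive actions with dense homoclinic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
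\keywords{expansive action, Garden of Eden theorem, homoclinic relation, topological Markov property, specification, amenable group}
\subjclass[2020]{37B05, 37B10, 37B15, 37B40, 37C29, 43A07}

\begin{abstract}
M. Doucha proved the Garden of Eden theorem for expansive actions of countable amenable groups with the weak specification and strong topological Markov properties. We improve this result in two ways.

First, we weaken both hypotheses: it is enough that every homoclinic class is dense and that the action has the plain topological Markov property. This covers all expansive actions by automorphisms of compact metrizable groups with dense homoclinic group.

Second, we prove a Garden of Eden theorem with no Markov hypothesis. Under weak specification alone, an endomorphism is surjective if and only if it is injective on some homoclinic class, and if and only if it is injective on the class of a generic point. We show by examples that the natural common generalization of the two theorems is false.
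\end{abstract}

\maketitle

\section*{Introduction}
Let a countable group $G$ act continuously on a compact metric space $X$. Two points $x,y$ are \emph{homoclinic} if $d(gx,gy)\to 0$ as $g\to\infty$. An \emph{endomorphism} of $X$, i.e.\ a continuous equivariant self-map, is \emph{pre-injective} if it is injective on every homoclinic class. The action has the \emph{Moore property} if its surjective endomorphisms are pre-injective, and the \emph{Myhill property} if its pre-injective endomorphisms are surjective. If it has both, it satisfies the \emph{Garden of Eden theorem}.

The names come from the work of Moore \cite{Moore} and Myhill \cite{Myhill} on full shifts over $\Int^d$. Their theorem holds for full shifts over all amenable groups \cite{CMS}, and it characterizes amenability \cite{Ba10,Ba19}. It was extended to strongly irreducible subshifts of finite type in \cite{Fio03}, see also \cite{Gro}, and its Myhill half to all strongly irreducible subshifts in \cite{CC12}. Beyond subshifts, Li \cite{Li} obtained the Myhill property for expansive actions of amenable groups with weak specification, and the Moore property for expansive algebraic actions of such groups with completely positive entropy. Doucha \cite{Dou} then obtained the Moore property from weak specification together with the strong topological Markov property of Barbieri, Garc\'ia-Ramos and Li \cite{BGL}. Among later results, \cite{CCL} treats surjunctivity over sofic groups under the same two hypotheses, \cite{CC25} proves the Garden of Eden theorem for irreducible Smale spaces, and \cite{Hua} gives a proximal version of Li's theorem for semigroups, again under weak specification.

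Both hypotheses in Doucha's theorem ask for a gluing margin that does not depend on the set being glued. Our first result shows that no such uniformity is needed. Definitions are given in Section~\ref{sec:prelim}.

\begin{thmx}\label{thm:A}
Let a countable amenable group act expansively on a compact metrizable space $X$. Suppose that the action has the topological Markov property and that every homoclinic class is dense. Then an endomorphism of $X$ is surjective if and only if it is pre-injective.
\end{thmx}

In particular, the Garden of Eden theorem holds for every expansive action of such a group by automorphisms of a compact metrizable group with dense homoclinic group. Some of these actions satisfy neither of Doucha's hypotheses (Example~\ref{ex:algebraic}).

The Markov hypothesis cannot simply be deleted, since the even shift has weak specification and fails the Moore property \cite{Fio00}. Our second result shows that such a failure is always confined to a meager set, and it characterizes surjectivity under Li's hypothesis alone.

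\begin{thmx}\label{thm:B}
Let a countable amenable group act expansively on a compact metrizable space $X$, with the weak specification property. For an endomorphism $\tau$ of $X$ the following are equivalent.
\begin{enumerate}
\item $\tau$ is surjective.
\item $\tau$ is injective on at least one homoclinic class.
\item $\tau$ is injective on the homoclinic class of every point of a residual set.
\end{enumerate}
\end{thmx}

The residual set does not depend on $\tau$. It consists of what we call \emph{Markov points}, and it is all of $X$ when the action has the topological Markov property. So each of Theorems~\ref{thm:A} and~\ref{thm:B}, the latter with this description of the residual set, contains Doucha's theorem.

In both theorems the homoclinic classes are \emph{uniformly dense}: each point can be brought into a given open set by a homoclinic change whose size depends only on that set. It is natural to hope that Theorem~\ref{thm:B} holds under this condition alone. The next theorem says exactly which implications survive.

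\begin{thmx}\label{thm:C}
Let a countable amenable group act expansively on a compact metrizable space $X$, with uniformly dense homoclinic classes. Then for endomorphisms of $X$,
\[
\text{pre-injective}\ \Longrightarrow\ \text{surjective}\ \Longrightarrow\ \text{injective on the class of each Markov point}.
\]
In general neither implication can be reversed, and both can fail if all the classes are dense but not uniformly so.
\end{thmx}

The first implication extends Li's theorem on the Myhill property to a strictly larger class of actions, already for $G=\Int$. The usual proof is not available, because pre-injective maps can now lower topological entropy (Remark~\ref{rem:drop}). We apply Li's counting argument to the growth rate of homoclinic classes instead.

The second implication comes from Theorem~\ref{thm:moore}, which holds for all expansive actions of amenable groups. Its symbolic predecessors are the theory of finite-to-one codes over $\Int$ \cite{LM} and the work of Meester and Steif \cite{MS} on entropy-preserving maps of $\Int^d$-subshifts of finite type. Without a Markov property, a local replacement that is always allowed may have an inverse that is not. Garc\'ia-Ramos and Pavlov \cite{GP} showed that such one-way replacements constrain the measures of maximal entropy of a subshift, and this suggested our approach.

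Section~\ref{sec:GOE} contains the proofs of the positive results and Section~\ref{sec:examples} the examples.

\section{Preliminaries}\label{sec:prelim}
From now on $G$ is a countably infinite amenable group. (If $G$ is finite, then so is $X$, and the positive results are trivial.) A \emph{$G$-space} is a non-empty compact metric space with a continuous action of $G$, and a \emph{morphism} is a continuous equivariant map. For $E\subseteq G$ we put $d_E(x,y):=\sup_{g\in E}d(gx,gy)$, with $d_\emptyset:=0$.

\emph{All $G$-spaces below are expansive}: there is $\delta>0$ such that $d_G(x,y)\leq\delta$ implies $x=y$. When two spaces are involved, we write $d$ for both metrics and use a common $\delta$.

An \emph{$\varepsilon$-window} is a finite symmetric set $D\ni 1_G$ such that $d_D(x,y)\leq\delta$ implies $d(x,y)\leq\varepsilon$. By compactness, $\varepsilon$-windows exist for every $\varepsilon>0$ (see \cite[Section 1]{Dou}). For such a $D$ and any $E\subseteq G$,
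\begin{equation}\label{eq:window}
\begin{split}
d_{DE}(x,y)\leq\delta\ &\Longrightarrow\ d_E(x,y)\leq\varepsilon,\\
d_{G\setminus E}(x,y)\leq\delta\ &\Longrightarrow\ d_{G\setminus DE}(x,y)\leq\varepsilon .
\end{split}
\end{equation}

A set is \emph{$E$-separated} if $d_E(x,y)>\delta$ for any two of its distinct points. For finite $E$, let $\sep(Y,E)$ be the largest size of an $E$-separated subset of $Y$. For every non-empty closed invariant $Y\subseteq X$ and every left F\o lner sequence $(F_n)_n$,
\[
\htop(Y)=\lim_{n\to\infty}\frac{\log\sep(Y,F_n)}{|F_n|}<\infty,
\]
see again \cite[Section 1]{Dou}. We often use that for finite non-empty $K$ the sequence $(KF_n)_n$ is also F\o lner and $|KF_n|/|F_n|\to1$. For measure entropy and the variational principle we refer to \cite{KL}.

We write $[x]$ for the homoclinic class of $x$. For finite $A\subseteq G$ and $Z\subseteq X$ we put
\[
[x]_A:=\{y\in X\colon d_{G\setminus A}(x,y)\leq\delta\},\qquad [Z]_A:=\bigcup_{z\in Z}[z]_A .
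\]
The relation $y\in[x]_A$ is closed and symmetric, and $[x]=\bigcup_A[x]_A$ by \eqref{eq:window}.

\begin{lemma}\label{lem:basic}
Let $X$ be a $G$-space.
\begin{enumerate}
\item If $D$ is a $\delta/2$-window, $y\in[x]_A$ and $z\in[y]_A$, then $z\in[x]_{DA}$. Moreover, $[x]_A$ is $DA$-separated.
\item For every morphism $\tau\colon X\to Y$ there is a finite $K\ni1_G$ such that $\tau([x]_A)\subseteq[\tau x]_{KA}$ for all $x$ and $A$.
\item Let $X$ be covered by $M$ sets of diameter at most $\delta$, and let $J$ be finite. If $Z$ is $E$-separated and $d_{E\setminus J}\leq\delta$ on $Z\times Z$, then $|Z|\leq M^{|J|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion of (1) follows from \eqref{eq:window} and the triangle inequality. So any two points of $[x]_A$ satisfy $d_{G\setminus DA}\leq\delta$, and expansiveness gives the second. For (2), take an $\eta$-window $K$, where $d(x,y)\leq\eta$ implies $d(\tau x,\tau y)\leq\delta$. For (3), record for each $g\in J$ a member of the cover containing $gz$. This record determines $z\in Z$.
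\end{proof}

\begin{definition}
Let $X$ be a $G$-space.
\begin{itemize}
\item $X$ has the \emph{weak specification property} if for each $\varepsilon>0$ there is a finite symmetric $S\ni1_G$ as follows. Whenever $x_1,x_2\in X$ and $A_1,A_2\subseteq G$ satisfy $SA_1\cap A_2=\emptyset$, some $z\in X$ has $d_{A_i}(z,x_i)\leq\varepsilon$ for $i=1,2$.
\item $X$ has the \emph{topological Markov property} (TMP) if for each $\varepsilon>0$ there is $\gamma>0$ such that each finite $A$ has a finite superset $B$ as follows. Whenever $d_{B\setminus A}(x,y)\leq\gamma$, some $z\in X$ has $d_A(z,x)\leq\varepsilon$ and $d_{G\setminus A}(z,y)\leq\varepsilon$. It has the \emph{strong TMP} if one can take $B=SA$ with $S$ depending only on $\varepsilon$.
\item $X$ has \emph{uniformly dense homoclinic classes} if for each non-empty open $U\subseteq X$ there is a finite $A$ with $[U]_A=X$.
\item $X$ is \emph{entropy minimal} if $\htop(Y)<\htop(X)$ for every non-empty closed invariant $Y\subsetneq X$.
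\end{itemize}
\end{definition}

The next notion is a pointwise form of the TMP.

\begin{definition}
A point $x\in X$ is a \emph{Markov point} if for every $y\in[x]$ there is a finite $A$ as follows. For every sequence $x_n\to x$ there is a sequence $y_n\to y$ with $y_n\in[x_n]_A$ for all large $n$.
\end{definition}

By Lemma~\ref{lem:basic}(2) for the identity map, neither Markov points nor uniform density depend on the choice of $d$ and $\delta$.

\begin{proposition}\label{prop:markov}
Let $X$ be a $G$-space.
\begin{enumerate}
\item The Markov points form a residual set.
\item If $X$ has the TMP, then every point is a Markov point.
\item If $X$ has weak specification, or if it has the TMP and all its homoclinic classes are dense, then its homoclinic classes are uniformly dense.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $\mathcal V$ be a countable family of closed sets containing a neighborhood base of each point. The sets $[V]_A$, for $V\in\mathcal V$ and $A$ finite, are closed, so the union of their boundaries is meager. Let $x$ lie outside this union, let $y\in[x]_A$, and let $x_n\to x$. If $V\in\mathcal V$ contains $y$, then $x$ belongs to $[V]_A$ and hence to its interior. So $[x_n]_A$ meets $V$ for large $n$. Thus the distance from $y$ to $[x_n]_A$ tends to $0$.

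(2) Let $\gamma\leq\delta$ correspond to $\varepsilon=\delta/2$. Given $y\in[x]$, choose a finite $A$ with $d_{G\setminus A}(x,y)\leq\gamma/2$, and let $B$ correspond to $A$. If $x_n\to x$, then $d_{B\setminus A}(y,x_n)\leq\gamma$ for large $n$. We get $y_n$ with $d_A(y_n,y)\leq\delta/2$ and $d_{G\setminus A}(y_n,x_n)\leq\delta/2$. Every limit point $y'$ of $(y_n)_n$ satisfies $d_G(y',y)\leq\delta$, so $y_n\to y$.

(3) Let $U$ be non-empty and open. In the first case, let $U$ contain the closed $\varepsilon$-ball around $u$, with $\varepsilon\leq\delta$. Tracing $u$ on $\{1_G\}$ and an arbitrary $x$ on $G\setminus S$ shows that $[U]_S=X$. In the second case, each $x$ is a Markov point and $[x]$ meets $U$, so some $[U]_A$ is a neighborhood of $x$. Compactness gives a single $A$.
\end{proof}

For a morphism $\tau\colon X\to Y$, let $\Gamma_A(\tau)$ be the set of all $x\in X$ such that $\tau$ is not injective on $[x]_A$.

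\begin{lemma}\label{lem:open}
If $x$ is a Markov point and $\tau$ is not injective on $[x]$, then $x$ is an interior point of some $\Gamma_A(\tau)$. Consequently, if $\tau$ is injective on one dense homoclinic class, then it is injective on the class of every Markov point.
\end{lemma}
\begin{proof}
Let $y\neq y'$ in $[x]$ have the same image, and let $A$ work for both of them. Given $x_n\to x$, take $y_n\to y$ and $y'_n\to y'$ lying eventually in $[x_n]_A$. By Lemma~\ref{lem:basic}, the points $\tau y_n$ and $\tau y_n'$ then lie in the $DKA$-separated set $[\tau x_n]_{KA}$. They have the same limit, so they are equal for large $n$, while $y_n\neq y_n'$. Hence $x_n\in\Gamma_A(\tau)$ for large $n$. The second assertion follows because a dense class meets every non-empty open set.
\end{proof}

We shall modify a point at many places in succession, and we need to know that the errors do not add up. A similar use of expansiveness appears in \cite{BGL}, where the Markov properties are compared with their uniform versions.

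\begin{lemma}\label{lem:chain}
Let $D$ be an $\varepsilon$-window, where $\varepsilon\leq\delta/3$. Let $E,C_1,\dots,C_n\subseteq G$, with $DC_1,\dots,DC_n$ pairwise disjoint. Suppose that $x_0,\dots,x_n\in X$ satisfy
\[
d_{DE\setminus C_i}(x_{i-1},x_i)\leq\varepsilon\quad\text{and}\quad d_{DE\setminus E}(x_i,x_j)\leq\varepsilon\qquad\text{for all }i,j.
\]
Then $d(gx_0,gx_n)\leq\varepsilon$ for all $g\in DE\setminus\bigcup_iDC_i$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $h\in DE\setminus\bigcup_iC_i$. There is $k$ such that $h\notin DC_i$ for all $i\neq k$. Apply the induction hypothesis to $x_0,\dots,x_{k-1}$ and to $x_k,\dots,x_n$, and the assumption to the $k$-th step. This gives $d(hx_0,hx_n)\leq3\varepsilon\leq\delta$.

If $g\in E\setminus\bigcup_iDC_i$, this estimate holds for every $h\in Dg$, so $d(gx_0,gx_n)\leq\varepsilon$. For $g\in DE\setminus E$ the conclusion is assumed.
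\end{proof}

Given a finite $A\ni1_G$, a \emph{move at $t\in G$} replaces a point $x$ by any point of $[x]_{At}=t^{-1}[tx]_A$. Taking $E=G$ and $C_i=DAt_i$ in Lemma~\ref{lem:chain}, and using \eqref{eq:window}, we get the following.

\begin{corollary}\label{cor:moves}
Let $D$ be an $\varepsilon$-window, where $\varepsilon\leq\delta/3$, and let $B:=D^2A$. Let $I$ be a finite set such that the sets $Bt$, $t\in I$, are pairwise disjoint. If $y$ is obtained from $x$ by one move at each element of $I$, in any order, then $d_{G\setminus BI}(x,y)\leq\varepsilon$.
\end{corollary}

\section{Garden of Eden theorems}\label{sec:GOE}

\subsection{The Myhill property}
For a non-empty closed invariant $Y\subseteq X$ and a finite $F\subseteq G$, put
\[
\hm(Y,F):=\max_{y\in Y}\big|[y]_F\cap Y\big|,\qquad
\hhom(Y):=\sup_{(F_n)}\ \limsup_{n\to\infty}\frac{\log\hm(Y,F_n)}{|F_n|},
\]
where the supremum is over all left F\o lner sequences. (Growth rates of homoclinic points have long been used in smooth dynamics, see \cite{Men}.) Lemma~\ref{lem:basic}(1) gives $\hhom(Y)\leq\htop(Y)<\infty$. If $\tau$ is pre-injective, Lemma~\ref{lem:basic}(2) gives $\hm(X,F)\leq\hm(\tau X,KF)$, and therefore
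\begin{equation}\label{eq:preinj}
\hhom(X)\leq\hhom(\tau X).
\end{equation}

\begin{theorem}\label{thm:myhill}
Let $X$ have uniformly dense homoclinic classes, and let $Y\subsetneq X$ be non-empty, closed and invariant. Then $\htop(Y)<\htop(X)$ and $\hhom(Y)<\hhom(X)$. In particular, $X$ is entropy minimal and has the Myhill property.
\end{theorem}
\begin{proof}
Choose $x_*\in X\setminus Y$ and $0<\varepsilon\leq\delta/3$ with $d(x_*,Y)>4\varepsilon$. Let $U$ be the open $\varepsilon$-ball around $x_*$, and take $A\ni1_G$ with $[U]_A=X$. Let $D$ be an $\varepsilon$-window, let $B:=D^2A$, and cover $X$ by $M$ sets of diameter at most $\delta$. Put $c:=|B|^{-2}\log(1+M^{-|B|})$. The counting in the next claim follows \cite[Proposition 3.1]{Li}.

\begin{claim}\label{claim:plant}
For every finite $F$ and every $F$-separated $Z\subseteq Y$ there is a $BF$-separated set $Z'\subseteq[Z]_{BF}$ with $|Z'|\geq e^{c|F|}|Z|$.
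\end{claim}

Let $T\subseteq F$ be maximal such that the sets $Bt$, $t\in T$, are pairwise disjoint. Then $|T|\geq|F|/|B|^2$. For $z\in Z$ and $I\subseteq T$, make one move at each $t\in I$ in turn, each time landing in $t^{-1}U$. Call the result $z_I$. Corollary~\ref{cor:moves}, applied to all the moves and to those made after the move at $t$, gives
\[
d_{G\setminus BI}(z_I,z)\leq\varepsilon,\qquad d(tz_I,x_*)\leq2\varepsilon\quad(t\in I).
\]
For $t\in T\setminus I$ the first inequality gives $d(tz_I,x_*)>3\varepsilon$. Hence $d_F(z_I,z'_{I'})>\varepsilon$ whenever $I\neq I'$.

For each $I$, the pigeonhole principle gives $Z(I)\subseteq Z$ of size at least $|Z|M^{-|B||I|}$ on which $d_{BI}\leq\delta$. Distinct $z,z'\in Z(I)$ have $d_{F\setminus BI}(z,z')>\delta$, so $d_F(z_I,z'_I)>\delta-2\varepsilon\geq\varepsilon$. Thus $Z':=\{z_I\colon I\subseteq T,\ z\in Z(I)\}$ has at least $|Z|(1+M^{-|B|})^{|T|}$ elements. It is $DF$-separated by \eqref{eq:window}, and $D\subseteq B$. This proves the claim.\medskip

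The claim gives $\sep(X,BF)\geq e^{c|F|}\sep(Y,F)$, so $\htop(X)\geq\htop(Y)+c$. Next let $D'$ be a $\delta/2$-window and $y\in Y$. Apply the claim to the $D'F$-separated set $[y]_F\cap Y$. By Lemma~\ref{lem:basic}(1), the resulting set lies in $[y]_{D'BD'F}$. Hence $\hm(X,D'BD'F)\geq e^{c|F|}\hm(Y,F)$, and $\hhom(X)\geq\hhom(Y)+c$. The Myhill property now follows from \eqref{eq:preinj}.
\end{proof}

\subsection{The Moore property}
In the next theorem we assume nothing about the actions except expansiveness.

\begin{theorem}\label{thm:moore}
Let $\tau\colon X\to Y$ be a morphism with $\htop(\tau X)=\htop(X)$. Then $X$ carries a measure of maximal entropy $\mu$ such that $\tau$ is injective on $[x]$ for every Markov point $x$ of $X$ in the support of $\mu$.
\end{theorem}

The main work is in the following proposition.

\begin{proposition}\label{prop:key}
Let $\tau\colon X\to Y$ be a morphism, let $A\ni1_G$ be finite, and let $r,\alpha>0$. Let $U\subseteq X$ be such that every point at distance at most $r$ from $U$ belongs to $\Gamma_A(\tau)$. Let $(F_n)_n$ be a F\o lner sequence, and let $Z_n\subseteq X$ be non-empty sets such that
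\begin{enumerate}
\item[(i)] $d_{F_n}(\tau z,\tau z')>\delta$ for all distinct $z,z'\in Z_n$;
\item[(ii)] $|\{g\in F_n\colon gz\in U\}|\geq\alpha|F_n|$ for all $z\in Z_n$.
\end{enumerate}
Then $\limsup_n|F_n|^{-1}\log|Z_n|<\htop(X)$.
\end{proposition}

The idea is to enlarge $Z_n$ by one move at a time. If $Z_n$ has almost full entropy, then the growth must slow down after few moves. At that stage the identifications made by $\tau$ overlap so much that some fiber is exponentially large. However, a few moves can only produce small fibers.

\begin{proof}
Choose $0<\varepsilon\leq\min\{r,\delta/14\}$ such that $d(x,y)\leq3\varepsilon$ implies $d(\tau x,\tau y)\leq\delta/3$. Let $D$ be an $\varepsilon$-window for both $X$ and $Y$, and cover each of the two spaces by $M$ sets of diameter at most $\varepsilon$. Put
\[
C:=DA,\qquad B:=DC,\qquad L:=M^{|B|},\qquad\beta:=\frac{\alpha}{2|B|^2}.
\]
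By the standard estimate for binomial sums, there is $0<\gamma\leq\beta/2$ such that for all large $N$
\begin{equation}\label{eq:gamma}
\sum_{j\leq\lceil\gamma N\rceil}\binom NjL^{2j}<2^{\beta N/(4L)}.
\end{equation}
Fix a large $n$ and write $F:=F_n$, $N:=|F|$ and $\kappa:=\lceil\gamma N\rceil$.\medskip

\noindent\textbf{Step 1.} Patterns and fibers.\smallskip

Since $n$ is large, all but at most $\alpha N/2$ elements $t\in F$ satisfy $Bt\subseteq F$. By greedy coloring, these elements split into $|B|^2$ sets, within each of which the translates $Bt$ are pairwise disjoint. By (ii) and the pigeonhole principle, there are one such set $T$ and a subset $Z\subseteq Z_n$ with
\[
|Z|\geq|B|^{-2}M^{-|DF\setminus F|}|Z_n|
\]
such that $d_{DF\setminus F}\leq\varepsilon$ on $Z\times Z$ and $|\{t\in T\colon tz\in U\}|\geq\beta N$ for all $z\in Z$. We shall prove that
\begin{equation}\label{eq:goal}
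\sep(X,F)>2^\kappa|Z|.
\end{equation}
This bounds the upper limit in the statement by $\htop(X)-\gamma\log2$.

Let $W_k$ be the set of points obtained from a point of $Z$ by at most $k$ moves, made at distinct elements of $T$. Put $W:=\bigcup_kW_k$. Since $BT\subseteq F$, Corollary~\ref{cor:moves} gives
\begin{equation}\label{eq:boundary}
d_{DF\setminus F}(w,w')\leq3\varepsilon\qquad(w,w'\in W).
\end{equation}
Therefore, by \eqref{eq:window} and the choice of $\varepsilon$, for $w,w'\in W$ we have
\begin{equation}\label{eq:gap}
\begin{split}
d_F(w,w')\leq\delta\ &\Longrightarrow\ d_F(w,w')\leq\varepsilon,\\
d_F(\tau w,\tau w')\leq\delta\ &\Longrightarrow\ d_F(\tau w,\tau w')\leq\varepsilon.
\end{split}
\end{equation}
So both conditions on the left define equivalence relations on $W$. We call the classes of the first \emph{patterns} and the classes of the second \emph{fibers}. Every pattern is contained in a fiber.

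Let $V_k$ be the set of patterns that meet $W_k$. Then $|V_0|=|Z|$ by (i), and $|V_k|\leq\sep(X,F)$ for all $k$. Suppose that \eqref{eq:goal} fails. Then we can fix $0\leq k<\kappa$ with
\begin{equation}\label{eq:slow}
|V_{k+1}|\leq2|V_k|.
\end{equation}

\noindent\textbf{Step 2.} Every fiber contains fewer than $2^{\beta N/(4L)}$ patterns from $V_\kappa$.\smallskip

Fix a fiber and a set $I\subseteq T$. Suppose that points $w,w'$ of this fiber are obtained from $z,z'\in Z$ by moves at the elements of $I$. By Corollary~\ref{cor:moves} and \eqref{eq:gap},
\[
d_{F\setminus BI}(\tau z,\tau z')\leq\delta/3+\varepsilon+\delta/3\leq\delta.
\]
By (i) and Lemma~\ref{lem:basic}(3), at most $L^{|I|}$ points $z$ occur in this way. For fixed $z$, any two points obtained from $z$ by moves at the elements of $I$ satisfy $d_{F\setminus BI}\leq2\varepsilon$. By the same lemma, they lie in at most $L^{|I|}$ patterns. Now sum over all $I$ with $|I|\leq\kappa$ and use \eqref{eq:gamma}.\medskip

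\noindent\textbf{Step 3.} An edge-colored multigraph on $V_{k+1}$.\smallskip

Choose a point $w_v$ in each $v\in V_{k+1}$, with $w_v\in W_k$ if $v\in V_k$. Let $v\in V_k$, and let $w_v$ be obtained from $z\in Z$ by moves at the elements of $I$, where $|I|\leq k<\gamma N$. At least $\beta N/2$ elements $t\in T\setminus I$ satisfy $tz\in U$. For each of them $d(tw_v,tz)\leq\varepsilon$, so $tw_v\in\Gamma_A(\tau)$. We can therefore choose distinct $y,y'\in[w_v]_{At}$ with $\tau y=\tau y'$. Both points lie in $W_{k+1}$. For each such pair $(v,t)$ we draw one edge of color $t$ between the patterns $u\ni y$ and $u'\ni y'$. These two patterns lie in the same fiber.

By \eqref{eq:window}, both $y$ and $y'$ are within $\varepsilon$ of $w_v$ for $d_{G\setminus Ct}$. Expansiveness then gives $d_{Ct}(y,y')>\delta$. Using \eqref{eq:boundary} and \eqref{eq:gap}, we get
\begin{equation}\label{eq:edge}
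d_{DF\setminus Ct}(w_u,w_{u'})\leq4\varepsilon,\qquad d_{Ct}(w_u,w_{u'})>\delta-2\varepsilon.
\end{equation}
In particular $u\neq u'$. We also have $d_{F\setminus Ct}(w_v,w_u)\leq2\varepsilon$, and likewise for $u'$. So by Lemma~\ref{lem:basic}(3), applied to the points $w_v$, each vertex lies on at most $L$ edges of any given color.

By \eqref{eq:slow}, there are at least $|V_k|\beta N/2\geq|V_{k+1}|\beta N/4$ edges. Delete, one at a time, vertices whose current degree is less than $\beta N/4$. This removes fewer than $|V_{k+1}|\beta N/4$ edges, so a non-empty subgraph remains. In it, every vertex lies on edges of at least $q:=\lceil\beta N/(4L)\rceil$ different colors.\medskip

\noindent\textbf{Step 4.} Some fiber contains at least $2^q$ patterns from $V_{k+1}$.\smallskip

Fix a vertex $u_0$ of this subgraph. Consider a walk $u_0,\dots,u_j$ in it whose edges have distinct colors $t_1,\dots,t_j$, and let $I$ be the set of these colors. By \eqref{eq:boundary} and \eqref{eq:edge}, Lemma~\ref{lem:chain} applies to $w_{u_0},\dots,w_{u_j}$ with $E=F$, $C_i=Ct_i$, and $4\varepsilon$ in place of $\varepsilon$. It gives
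\[
d_{Bt}(w_{u_0},w_{u_j})\leq4\varepsilon\qquad(t\in T\setminus I).
\]
For $t\in I$, apply this to the parts of the walk before and after the edge of color $t$. Together with \eqref{eq:edge}, we get
\[
d_{Bt}(w_{u_0},w_{u_j})>\delta-10\varepsilon\geq4\varepsilon\qquad(t\in I).
\]
So the endpoint of the walk determines $I$.

A walk of this kind of length $j<q$ can be prolonged by at least $q-j$ new colors. Hence for $0\leq j\leq q$ at least $q(q-1)\cdots(q-j+1)$ color sequences of length $j$ occur, and so at least $\binom qj$ sets $I$ of size $j$ occur. There are therefore at least $2^q$ endpoints, all in the fiber containing $u_0$. As $V_{k+1}\subseteq V_\kappa$, this contradicts Step 2 and proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moore}]
Fix a F\o lner sequence $(F_n)_n$. Let $Z_n$ consist of one preimage of each point of a largest $F_n$-separated subset of $\tau X$. Then
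\begin{equation}\label{eq:full}
|F_n|^{-1}\log|Z_n|\to\htop(X).
\end{equation}
Let $\nu_n$ be the uniform probability measure on $Z_n$, and put $\mu_n:=|F_n|^{-1}\sum_{g\in F_n}g_*\nu_n$. After passing to a subsequence, $\mu_n$ converges weakly to an invariant measure $\mu$.

The usual argument from the variational principle shows that $\mu$ has maximal entropy. Indeed, let $\PP$ be a finite Borel partition whose atoms have $\mu$-null boundaries and $\tau$-images of diameter at most $\delta$. Write $\PP^E:=\bigvee_{g\in E}g^{-1}\PP$. Then $H_{\nu_n}(\PP^{F_n})=\log|Z_n|$. For finite non-empty $E$, the sets $Eg$ with $g\in E^{-1}F_n$ cover each element of $F_n$ exactly $|E|$ times. Shearer's inequality \cite{CGFS} and concavity of entropy give
\[
|E|\log|Z_n|\leq\sum_{g\in E^{-1}F_n}H_{g_*\nu_n}(\PP^E)\leq|F_n|H_{\mu_n}(\PP^E)+o(|F_n|).
\]
Hence $H_\mu(\PP^E)\geq|E|\htop(X)$ for all $E$, as required.

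Suppose that $\tau$ is not injective on $[x]$, where $x$ is a Markov point in the support of $\mu$. By Lemma~\ref{lem:open}, some $\Gamma_A(\tau)$ with $A\ni1_G$ contains a closed ball of radius $2r>0$ around $x$. Let $U$ be the open ball of radius $r$ around $x$, and put $\alpha:=\mu(U)/3>0$. For large $n$ we have $\mu_n(U)\geq2\alpha$, so at least $\alpha|Z_n|$ points of $Z_n$ satisfy the inequality in Proposition~\ref{prop:key}(ii). The proposition, applied to the sets of these points, contradicts \eqref{eq:full}.
\end{proof}

\begin{corollary}\label{cor:minimal}
Let $X$ be entropy minimal.
\begin{enumerate}
\item Every morphism $\tau\colon X\to Y$ with $\htop(\tau X)=\htop(X)$, in particular every surjective endomorphism, is injective on the class of each Markov point.
\item If $X$ has the TMP, then it has the Moore property.
\item If $X$ has the strong TMP, then it satisfies the Garden of Eden theorem.
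\end{enumerate}
\end{corollary}
\begin{proof}
By the variational principle, every measure of maximal entropy on $X$ has full support. So (1) follows from Theorem~\ref{thm:moore}, and (2) follows from (1) and Proposition~\ref{prop:markov}(2).

For (3), let $\gamma$ and $S$ correspond to $\varepsilon=\delta/2$, and cover $X$ by $M$ sets of diameter at most $\gamma$. For finite $F$ there is an $F$-separated set $Z$ of size at least $\sep(X,F)M^{-|SF\setminus F|}$ on which $d_{SF\setminus F}\leq\gamma$. Fix $y\in Z$. For each $z\in Z$ the strong TMP gives a point of $[y]_F$ within $\delta/2$ of $z$ for $d_F$, and these points are distinct. Thus $\hhom(X)=\htop(X)$. For a pre-injective endomorphism $\tau$, \eqref{eq:preinj} now gives $\htop(X)\leq\hhom(\tau X)\leq\htop(\tau X)$. Hence $\tau X=X$.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:C}]
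By Theorem~\ref{thm:myhill}, the first implication holds and $X$ is entropy minimal. Corollary~\ref{cor:minimal}(1) then gives the second. The first implication cannot be reversed for the even shift \cite{Fio00}, which has weak specification. The remaining assertions are proved in Example~\ref{ex:rows} and Proposition~\ref{prop:counter} below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:markov}, the homoclinic classes are uniformly dense and all points are Markov points. So the first and last conditions in Theorem~\ref{thm:C} coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:markov} and Theorem~\ref{thm:C}, (1) implies (3), with the set of Markov points as the residual set. Clearly (3) implies (2).

That (2) implies (1) is contained in \cite[Propositions 3.1 and 3.2]{Li}, and we recall the argument. Let $\tau$ be injective on $[x]$, and let $S$ be given by weak specification for $\varepsilon=\delta/2$. Tracing the points of an $F$-separated set on $F$, and $x$ on $G\setminus SF$, gives $\sep(X,F)\leq|[x]_{SF}|$. By Lemma~\ref{lem:basic}, $|[x]_{SF}|\leq\sep(\tau X,DKSF)$. Hence $\htop(X)\leq\htop(\tau X)$, and $\tau X=X$ by Theorem~\ref{thm:myhill}.
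\end{proof}

\begin{corollary}\label{cor:groups}
Let $G$ act expansively by continuous automorphisms on a compact metrizable group $X$, not necessarily abelian. If the homoclinic group $[1_X]$ is dense, then a continuous equivariant map $X\to X$ is surjective if and only if it is pre-injective.
\end{corollary}
\begin{proof}
Every action of a countable group by automorphisms of a compact metrizable group has the TMP \cite[Section 4]{BGL}. The homoclinic classes are the cosets of $[1_X]$, so Theorem~\ref{thm:A} applies.
\end{proof}

\begin{remark}
Theorem~\ref{thm:moore} also contains Li's theorem on the Moore property \cite[Theorem 1.2]{Li}. Indeed, for an expansive algebraic action with completely positive entropy, Haar measure is the only measure of maximal entropy \cite[Theorem 8.6]{CL}, and every point is a Markov point.
\end{remark}

\section{Examples and counterexamples}\label{sec:examples}
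All our examples are subshifts. We use the action $(gx)(h)=x(hg)$, and we choose $d$ and $\delta$ so that $d(x,y)\leq\delta$ exactly when $x(1_G)=y(1_G)$. Then $[x]_A$ consists of the points that agree with $x$ outside $A$.

We shall twice use the lamplighter group $\Lambda\rtimes\langle\sigma\rangle$, where $\Lambda:=\bigoplus_\Int\Int/2\Int$ and $\sigma$ acts by the shift. It is finitely generated and amenable.

\subsection{Actions beyond the earlier hypotheses}
\begin{example}
\emph{Uniform density is weaker than weak specification for $G=\Int$.} Let $X\subseteq\{0,1,2\}^\Int$ be defined by forbidding all words $1^nw2^n$ with $|w|=n\geq1$. The constant points $1$ and $2$ lie in $X$, but no point equals $1$ on a left half-line and $2$ on a right half-line. So weak specification fails.

Let $v$ be a word of length $\ell$ occurring in $X$. Overwrite an interval of any $x\in X$ by $0^{2\ell}v0^{2\ell}$, and suppose that a forbidden word appears. Each of its blocks $1^n$ and $2^n$ lies inside $v$ or outside the interval. If one lies inside $v$, then $n\leq\ell$ and so does the other. Thus a forbidden word already occurs in $v$ or in $x$, which is impossible. Hence the homoclinic classes are uniformly dense.
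\end{example}

\begin{example}\label{ex:algebraic}
\emph{Corollary~\ref{cor:groups} applies to actions with neither weak specification nor the strong TMP.} Write $\Lambda$ as an increasing union of finite subgroups $\Lambda_n$. View the Cantor group $\widehat\Lambda=\mathrm{Hom}(\Lambda,\{\pm1\})$ as a subset of $\FF^\Lambda$. For closed $Q\subseteq\widehat\Lambda$, let $V_Q$ be the closed linear span of $Q$. It is $\Lambda$-invariant.

The characters of $\Lambda_n$ form a basis of $\FF^{\Lambda_n}$. For such a character $\psi$, let $\psi^\circ\in\FF^\Lambda$ be its extension by zero, and let $O_\psi\subseteq\widehat\Lambda$ be the clopen set of characters extending it. On $\Lambda_m$, $m\geq n$, the function $\psi^\circ$ is a non-zero multiple of the sum of all characters of $\Lambda_m$ extending $\psi$. Since $Q$ is closed, linear independence gives
\begin{equation}\label{eq:fourier}
\sum_\psi c_\psi\psi^\circ\in V_Q\iff O_\psi\subseteq Q\text{ whenever }c_\psi\neq0.
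\end{equation}
In particular, every interior point $\chi$ of $Q$ is the limit of the functions $(\chi|_{\Lambda_n})^\circ$, which eventually lie in $V_Q$. So if $Q$ is the closure of its interior, the finitely supported points are dense in $V_Q$.

Take such a $Q$ which is not open. Let $G$ be the lamplighter group, and let
\[
X:=\{x\in\FF^G\colon(gx)|_\Lambda\in V_Q\text{ for all }g\in G\}.
\]
This compact group is a product of copies of $V_Q$ over the right cosets of $\Lambda$, so its homoclinic group is dense.

Either of the two properties would give a finite $S\ni1_G$ as follows: if $A$ is finite and $x\in X$ vanishes on $SA\setminus A$, then some $z\in X$ equals $x$ on $A$ and vanishes outside $SA$. (For the strong TMP, apply the definition to $DA$, where $D$ is a $\gamma$-window.) Choose $n$ with $S\cap\Lambda\subseteq\Lambda_n$ and put $A:=\Lambda_n$, so that $SA\cap\Lambda=A$. Let $x$ be a boundary point $\chi$ of $Q$, extended by zero to $G$. Then $z|_\Lambda=(\chi|_{\Lambda_n})^\circ$, contradicting \eqref{eq:fourier}.
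\end{example}

\begin{remark}\label{rem:drop}
Counting restrictions to $\Lambda_n$ shows that the $\Lambda$-space $V_Q$ has entropy $m(Q)\log3$, where $m$ is Haar measure. Take closed sets $Q_1,Q_2$, each the closure of its interior, whose intersection is nowhere dense and has positive measure. Then $V_{Q_1}\times V_{Q_2}$ satisfies the hypotheses of Theorem~\ref{thm:A}. The addition map from it onto $V_{Q_1\cup Q_2}$ is pre-injective by \eqref{eq:fourier}, and yet it lowers topological entropy. This is why Theorem~\ref{thm:myhill} uses $\hhom$.
\end{remark}

\subsection{Limits of the main results}
\begin{example}
\emph{One dense class is not enough in Theorem~\ref{thm:A}, even for subshifts of finite type.} Define $X\subseteq\{0,1,2\}^{\Int^2}$ by the following rule: $x(v)\in\{1,2\}$ if $x(v-e_1)$ and $x(v-e_2)$ are both non-zero, and $x(v)\in\{0,1\}$ otherwise.

Given $x\in X$, keep it on a square, replace it by $\min\{x,1\}$ along the adjacent column on the left and the adjacent row below, and put $0$ elsewhere. The result lies in $X$, so the class of $0$ is dense.

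Changing every $0$ to $2$ defines an endomorphism $\tau$ with image $\{1,2\}^{\Int^2}\subsetneq X$. For distinct homoclinic $x,y$, take a site $v$ of disagreement with the least sum of coordinates. The same pair of symbols is allowed at $v$ in both points. So exactly one of $x(v),y(v)$ equals $1$, and $\tau x\neq\tau y$. Thus $X$ fails the Myhill property.
\end{example}

\begin{example}\label{ex:rows}
\emph{Both implications of Theorem~\ref{thm:C} can fail when all classes are dense.} Let $X\subseteq(\{0,1\}^2)^{\Int^2}$ consist of the following configurations of red and blue particles. Each row contains at most one particle of each color, and if it contains both, the red one is at or to the left of the blue one. The rows are independent and finitely supported. Replacing finitely many of them shows that all homoclinic classes are dense.

Let $\tau_1$ move every red particle one step to the left. Let $\tau_2$ move it one step to the right, unless it shares its site with a blue particle. Then $\tau_1$ is injective and not surjective. Since $\tau_2\tau_1$ is the identity, $\tau_2$ is surjective. But $\tau_2$ identifies the rows whose red and blue particles are at $(-1,0)$ and at $(0,0)$, so it is injective on no homoclinic class.
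\end{example}

Finally, we show that weak specification cannot be replaced by uniform density in Theorem~\ref{thm:B}.

\begin{proposition}\label{prop:counter}
The lamplighter group $G$ has a subshift with uniformly dense homoclinic classes and with a non-surjective endomorphism that is injective on the class of each Markov point.
\end{proposition}
\begin{proof}
The group ring $R:=\FF[G]$ acts on $\FF^G$ by left convolution, and this action commutes with the shift. The group $G$ has no non-trivial finite normal subgroup. So by Connell's theorem \cite{Con}, $R$ is prime: $qRu\neq0$ for all non-zero $q,u\in R$. Also, every non-zero idempotent $u\in\FF[\Lambda]$ is the sum of two non-zero orthogonal idempotents $u(1\pm s)/2$, where $s\in\Lambda$ lies outside the subgroup generated by the support of $u$.\medskip

\noindent\textbf{Step 1.} Linear tests.\smallskip

We construct non-zero orthogonal idempotents $u_n\in\FF[\Lambda]$ and elements $f_n\in Ru_n$ such that for each non-zero $(p,q)\in R^2$ some $n$ has $pu_n+qf_n\neq0$. Enumerate the pairs, and let $(p,q)$ be the $n$-th. Split the idempotent $1-u_1-\dots-u_{n-1}$, which is non-zero by induction, as $u'+u''$ in the way just described.
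\begin{itemize}
\item If $q\neq0$, put $u_n:=u'$. Since $qRu'\neq0$, some $f_n\in Ru'$ has $pu_n+qf_n\neq0$.
\item If $q=0$, put $f_n:=0$ and choose $u_n\in\{u',u''\}$, with $pu_n\neq0$ if possible. If this is impossible, then $pu_i\neq0$ for some $i<n$.
\end{itemize}
Put $\Delta_m:=\sum_{n\leq m}(u_n,f_n)R\subseteq R^2$, and for $a,b\in\FF^G$ put
\[
\varphi_n(a,b):=b-(f_1+\dots+f_n)a.
\]
We have $f_iu_i=f_i$ and $f_ju_i=0$ for $j\neq i$. Hence $\varphi_n$ vanishes on $\Delta_m$ for $n\geq m$.

For finite $F'\subseteq G$, every linear functional on $(\FF^2)^{F'}$ has the form $(a,b)\mapsto(pa+qb)(1_G)$ with $p,q\in R$. If it vanishes on all $(u_n,f_n)g$, $g\in G$, then $pu_n+qf_n=0$ for all $n$, so $p=q=0$. Therefore the restriction map $\Delta_m\to(\FF^2)^{F'}$ is onto for large $m$.\medskip

\noindent\textbf{Step 2.} The subshift.\smallskip

A \emph{tag} of $c\in\FF^G$ is a pair $(g,N)$, with $g\in G$ and $N\geq3$, such that $c$ reads $2\,1^{N-1}\,2$ along the \emph{segment} $\sigma^Ng,\sigma^{N+1}g,\dots,\sigma^{2N}g$. Let $X$ be the set of all $(a,b,c)\in(\FF^3)^G$ such that each tag $(g,N)$ of $c$ passes the test
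\begin{equation}\label{eq:test}
\varphi_{\lfloor N/3\rfloor}(a,b)(g)=N\bmod3.
\end{equation}
This test involves $(a,b)$ only on $J_Ng$, for a finite set $J_N$ independent of $g$. Hence $X$ is a subshift.

To prove uniform density, fix $x^0=(a^0,b^0,c^0)\in X$ and a finite $F$. Only finitely many tags $(g,N)$ of $c^0$ have their segment in $F$. Let $F'\supseteq F$ be a finite set containing $J_Ng$ for all of them. By Step 1, there are $m$ and a finite $E$ such that each element of $(\FF^2)^{F'}$ extends to an element of $\Delta_m$ supported in $E$. Let $A$ be a finite set containing $E\cup F\cup\sigma F\cup\sigma^{-1}F$ and the segments of the finitely many pairs $(g,N)$ with $N<3m$ and $J_Ng\cap E\neq\emptyset$.

Now let $x=(a,b,c)\in X$ be arbitrary. Add to $(a,b)$ an element of $\Delta_m$ supported in $E$, so that the result $(a',b')$ equals $(a^0,b^0)$ on $F'$. Let $c'$ equal $c^0$ on $F$, $0$ on $A\setminus F$, and $c$ outside $A$. The segment of a tag $(g,N)$ of $c'$ carries no zero, so it lies in $F$ or misses $A$.

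In the first case, \eqref{eq:test} holds for $(a',b')$ because it holds for $x^0$. In the second case, $(g,N)$ is a tag of $c$ and the left side of \eqref{eq:test} has not changed. Indeed, either $N\geq3m$ and $\varphi_{\lfloor N/3\rfloor}$ vanishes on $\Delta_m$, or $J_Ng$ misses $E$. So $(a',b',c')$ is a point of $[x]_A$ that agrees with $x^0$ on $F$.\medskip

\noindent\textbf{Step 3.} The endomorphism.\smallskip

For $g\in G$ and $N_0\geq3$, consider the open set of points of $X$ having a tag $(g,N)$ with $N\geq N_0$. It is dense. Indeed, given $(a,b,c)\in X$, set $c$ to zero outside a prescribed finite set, which creates no tag. For large $n$, choose $N\in\{3n,3n+1,3n+2\}$ satisfying \eqref{eq:test}, and write $2\,1^{N-1}\,2$ along the segment of $(g,N)$. This creates exactly one new tag, and it passes its test. By Baire's theorem, some $x\in X$ has tags $(g,N)$ with arbitrarily large $N$, for every $g$.

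Define $\tau(a,b,c):=(a,c,0)$. This is an endomorphism of $X$, since $0$ has no tags, and $x$ is not in its image. Suppose that $(a,b,c)$ and $(a,b',c)$ both lie in $[x]$. For each $g$, the configuration $c$ still has a tag $(g,N)$, and \eqref{eq:test} gives $b(g)=b'(g)$. So $\tau$ is injective on the dense class $[x]$, and Lemma~\ref{lem:open} finishes the proof.
\end{proof}

The construction relies on zero divisors in a non-commutative group ring. We do not know whether Proposition~\ref{prop:counter} has an analogue for $G=\Int^d$.

\end{document}
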